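\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\nb}{\bar n}
\begin{document}

\title{A Deterministic Polynomial-Time Protocol for Synchronizing from Worst-Case Deletions at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Node $A$ holds an arbitrary binary file $X$ of length $n$, and node $B$ holds a file $Y$ that an adversary has obtained from $X$ by deleting at most $\beta n$ bits. Any protocol that always delivers $X$ to node $B$ must transmit about $H(\beta)n$ bits, where $H$ is the binary entropy function. For every $\beta<1/2$ and $\varepsilon>0$, we construct a deterministic two-way protocol that transmits at most $(H(\beta)+\varepsilon)n$ bits, never errs, uses a constant number of messages, and runs in time polynomial in $n$. The same result holds for insertions in place of deletions. For deletions, we also show that no deterministic one-way protocol reaches this rate, whatever its running time.
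\end{abstract}

\section{Introduction}

Suppose that node $A$ stores a file $X$ and that node $B$ stores a copy $Y$ from which some bits are missing, for example
\begin{align*}
X&=10\underline{1}100\underline{0}10\underline{1}10,\\
Y&=101001010 .
\end{align*}
Neither node knows that the three underlined bits are the missing ones. From the point of view of node $B$, the file $X$ is one of the $299$ strings of length $12$ that contain $Y$. In general, $k$ deletions from $n$ bits leave exactly $\sum_{i\le k}\binom ni$ possibilities. If $k=\beta n$ with $\beta<1/2$, then $H(\beta)n-O(\log n)$ bits are needed to single out $X$. We study the following question.
\begin{itemize}
\item Can a deterministic polynomial-time protocol meet this counting bound for every file and every deletion pattern?
\end{itemize}
Both quantifiers matter. Files can be highly repetitive, and edits need not be independent of the file, of each other, or of the protocol.

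\subsection{Previous Work}

Levenshtein \cite{Lev} gave an optimal one-way solution for a single deletion. For any number of edits, Orlitsky \cite{Orl} proved that a few messages suffice to meet the counting bound asymptotically, with no error. His protocols take exponential time when the number of edits is linear in $n$. Efficient interactive protocols that allow a probability of error were given in \cite{CPSV,OV01,VSR}.

A fixed rate of edits was first treated in a probabilistic model, where $X$ is uniform and each bit is deleted independently with a small probability $\beta$. Ma \emph{et al.} \cite{MRT} showed that the best rate in this model is $\beta\log\frac1\beta+O(\beta)$.\footnote{Logarithms are binary throughout.} Tabatabaei Yazdi and Dolecek \cite{TD} gave a deterministic polynomial-time two-way protocol with exponentially small error that sends at most $109n\beta\log\frac1\beta$ bits on average. Their paper is the starting point of this one.

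For arbitrary files and $k$ worst-case edits, Belazzougui \cite{Bel} gave a deterministic polynomial-time protocol with $O(k^2+k\log^2n)$ bits. Cheng \emph{et al.} \cite{CJLW} and Haeupler \cite{Hae} reduced this to $O(k\log^2\frac nk)$, and \cite{Hae} reaches $O(k\log\frac nk)$ with randomness. These protocols are one-way. At $k=\beta n$ the deterministic ones have rate $O(\beta\log^2\frac1\beta)$, which is the best published guarantee that we know of. Recent progress on leading constants \cite{EG,GSY} concerns codes for a constant number of edits. Con \emph{et al.} \cite{CDR} study list-decoding capacities at a fixed rate of insertions or deletions.

For substitutions, the counting bound is met in polynomial time by \emph{randomized} protocols \cite{Smi,CR}, which permute the file so that the errors are spread evenly. Deterministic one-way protocols cannot meet it \cite{OV03}.

\subsection{Our Contribution}

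We answer the question affirmatively for every $\beta<1/2$. Our protocol sends at most $(H(\beta)+\varepsilon)n$ bits and makes no assumption about $X$ or about the positions of the deletions. It thus achieves Orlitsky's rate in polynomial time. We also prove that the backward link is necessary. The exponent of the running time depends on $\beta$ and $\varepsilon$ and is very large, so the result determines what is possible in polynomial time and is not a practical design.

In the model of \cite{TD}, node $A$ can send the whole file in the rare event of too many deletions. This gives zero error at a rate arbitrarily close to $H(\beta)=\beta\log\frac1\beta+O(\beta)$, so the constant $109$ becomes the optimal constant $1$.

The main difficulty is that a deterministic hash can be fooled. A heavily damaged block may have the same hash as a lightly damaged one, so node $B$ does not know which of its guesses are wrong. It also cannot afford extra bits for the guesses that are right. Our way around this uses a property of deletions that substitutions lack: the number of deletions in a stretch of $X$ is determined by how the two ends of the stretch are aligned with $Y$. Hidden deletions therefore disturb the alignment. We show that node $B$ can use this fact to group the blocks so that almost no correctly guessed group needs fewer bits than the average group. It can then request bits for all groups at the same rate, and almost none are wasted.

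Several tools come from earlier work. Hashing to a short list and resolving the list by a question is the method of \cite{Orl}. Searching exhaustively for a good short hash seed is used in \cite{CJLW,Hae}. Representing alignments by paths follows \cite{TD}. Equalizing noise along an expander goes back to Alon \emph{et al.} \cite{AEL}, and our choice of scale is a pigeonhole argument of the kind used in the regularity lemma \cite{Sze}. The one-way lower bound is an Elias-type argument, as in \cite{Yas}.

Section \ref{sec:main} states the results, describes the protocol, and analyzes it given a theorem on the grouping of blocks. Section \ref{sec:group} proves that theorem. Section \ref{sec:impl} bounds the running time, and Section \ref{sec:concl} lists open questions.

\section{Problem Setting and the Main Result}\label{sec:main}

\subsection{Preliminaries}

We write $Z(i,j)$ for the substring of $Z$ from position $i$ to position $j$. For real $x$, let $x_+=\max(x,0)$ and $x_-=\max(-x,0)$. Both nodes know $n$ and $\beta$, and the link between them is error-free. All statements are for $n$ large in terms of $\beta$ and $\varepsilon$.

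We cut the first $\nb=NL$ bits of $X$ into \emph{blocks} $X_0,\dots,X_{N-1}$ of length $L$, and identify a block with its index. For a set $\cA$ of blocks, $|\cA|$ is the number of \emph{bits} in it and $X_{\cA}$ is its content. The set of all blocks is $[N]$. A quantity defined on blocks is extended to sets by summation. If $s$ is a power of two dividing $N$, an \emph{$s$-interval} is a set of blocks $\{is,\dots,(i+1)s-1\}$.

A \emph{pointer} is an integer $0\le g\le|Y|$. For $v\in\{0,1\}^L$, let $g\cdot v$ be the largest $g'$ such that $Y(g+1,g')$ is a subsequence of $v$. The \emph{true pointers} are $p_0=0$ and $p_{b+1}=p_b\cdot X_b$. Fix rational numbers
\[
\alpha\ge\log\frac1{1-\beta},\qquad \lambda\ge\log\frac{1-\beta}{\beta},\qquad\text{with}\quad \alpha+\lambda\beta\le H(\beta)+\varepsilon .
\]
This is possible because the two lower bounds give $\alpha+\lambda\beta=H(\beta)$. The \emph{cost} of a step from $g$ to $g'$ is
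\[
\tau(g,g')=\alpha L+\lambda\bigl(L-(g'-g)\bigr).
\]
The true cost of block $b$ is $\tau_b=\tau(p_b,p_{b+1})$. The total cost of consecutive steps depends only on their number and on the first and last pointers.

\emph{Zone} $z$ is the set of pointers $g$ with $zL\le g<(z+1)L$. For a set $\cZ$ of zones, let $c_{\cZ}(v)$ be the minimum of $L$ and of all costs $\tau(g,g\cdot v)$ with $g$ in a zone of $\cZ$. We write $c_z$ for a single zone and $c$ for the set of all zones. Thus $c(X_b)\le\tau_b$.

\begin{lm}\label{lm:count}
(a) A string of length $\ell-r$ is a subsequence of exactly $\sum_{i\le r}\binom{\ell}{i}$ strings of length $\ell$.
(b) $\tau([N])\le(H(\beta)+\varepsilon)n$.
(c) For $a\ge0$, at most $(2n+2)2^a$ words $v$ satisfy $c(v)\le a$.
\end{lm}
\begin{proof}
(a) Pad the short string with zeros. Read a string $v$ of length $\ell$ from left to right, matching each bit to the next unmatched bit of the padded string when the two agree. The map from $v$ to its set of unmatched positions is a bijection onto the subsets of $\{1,\dots,\ell\}$. The short string is a subsequence of $v$ exactly when this set has at most $r$ elements.

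(b) By induction, $p_b$ is the length of the longest prefix of $Y$ that is a subsequence of $X_0\cdots X_{b-1}$. Hence $p_N\ge\nb-\beta n$, and $\tau([N])\le\alpha n+\lambda\beta n$.

(c) We may assume $a<L$. Fix $g$, and let $r\le L$ be the largest integer with $\alpha L+\lambda r\le a$. If $\tau(g,g\cdot v)\le a$, then $v$ contains $Y(g+1,g+L-r)$. By (a), the number of such $v$ is at most
$\sum_{i\le r}\binom Li\le\beta^{-r}(1-\beta)^{-(L-r)}\le2^a$. Now sum over $g$.
\end{proof}

\subsection{The Main Result}

\begin{thm}\label{thm:main}
For every $0<\beta<1/2$ and $\varepsilon>0$, there is a deterministic two-way protocol with the following properties. For every $X\in\{0,1\}^n$ and every $Y$ obtained from $X$ by at most $\beta n$ deletions:
\begin{enumerate}
\item node $B$ outputs $X$;
\item at most $(H(\beta)+\varepsilon)n$ bits are sent in total, and at most $\varepsilon n$ of them by node $B$;
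\item the number of messages is $O(\varepsilon^{-3})$;
\item both nodes run in time $n^{O(1)}$, with an exponent that depends only on $\beta$ and $\varepsilon$.
\end{enumerate}
The same statement holds with insertions in place of deletions.
\end{thm}

The next theorem shows that the rate is optimal and that interaction is needed to reach it. It is proved in Appendix II.

\begin{thm}\label{thm:lower}
Let $0<\beta<1/2$. Every deterministic protocol that always recovers $X$ from $\beta n$ deletions, or from $\beta n$ insertions, sends at least $H(\beta)n-O(\log n)$ bits in the worst case. For deletions, if only node $A$ transmits, it sends at least $(H(\beta')-o(1))n$ bits for some $\beta'\in(\beta,1/2)$.
\end{thm}

We prove Theorem \ref{thm:main} for deletions first. Appendix III gives the changes for insertions.

\subsection{Synchronization Protocol}

Let $\varepsilon\le1/10$ be rational. We will reach the rate $H(\beta)+8\varepsilon$, which suffices after rescaling $\varepsilon$. Set
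\[
t=\frac{\varepsilon^3}8,\quad \eta=\frac{\varepsilon^2}{40},\quad \gamma=\frac{\varepsilon t}4,\quad
E=\Bigl\lceil\frac{H(\beta)+3\varepsilon}{t}\Bigr\rceil,\quad
\kappa=\Bigl\lceil\frac4\gamma\Bigr\rceil,\quad K=\Bigl\lceil\frac{4E}\varepsilon\Bigr\rceil,\quad
L=\Bigl\lceil\frac2\gamma\log n\Bigr\rceil .
\]
Note that $Et\le2$. Let $N$ be the largest multiple of the constant $N_0$ of Theorem \ref{thm:group} with $NL\le n$. Node $A$ sends the last $n-\nb=O(\log n)$ bits of $X$ directly.

For each block, node $B$ keeps a \emph{guess} $\hat X_b\in\{0,1\}^L\cup\{\bot\}$ and a \emph{cap} $R_b$, which is an upper bound on $c(X_b)$. Initially $\hat X_b=\bot$ and $R_b=L$. The nodes also keep a partition of the blocks into \emph{cells}. The initial partition $\cC_0$ consists of single blocks. In each stage $j=1,\dots,E$, three modules run in series.

\begin{enumerate}
\item The \emph{grouping module} computes a partition $\cC_j$ into cells of equal size and sends it to node $A$. Each cell is a union of cells of $\cC_{j-1}$, called its \emph{children}. This module is constructed in Section \ref{sec:group}.

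\item The \emph{hashing module} names a hash function $\varphi_j$ with $\lceil(t+2\gamma)|C|\rceil$ output bits. Node $A$ returns $\varphi_j(X_C)$ for every $C\in\cC_j$. A possible content $w$ of $C$ is \emph{consistent} if $\varphi_j(w)=\varphi_j(X_C)$ and its restrictions $w_{C'}$ to the children $C'$ are consistent. For $j=0$ every word is consistent. The \emph{deficit} of a content is defined by
\begin{equation}\label{eq:def}
D_0(v)=c(v),\qquad D_j(w)=\Bigl(\sum_{C'}D_{j-1}(w_{C'})-t|C|\Bigr)_+ .
\end{equation}
Node $B$ lists the consistent contents of deficit zero in each cell. By Lemma \ref{lm:hash} below there are at most $\kappa$ of them.

For each block, their restrictions and the current guess (unless it is $\bot$) give at most $\kappa+1$ candidates. Node $B$ names at most $\kappa$ positions that tell the distinct candidates apart, and node $A$ returns the bits of $X_b$ there. The guess becomes the candidate that agrees with these bits, or $\bot$ if none does. A block is \emph{new} if its guess has just changed to a word other than $\bot$.

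\item The \emph{dictionary module} starts from $\cZ=\emptyset$. While some zone $z$ satisfies
\[
\sum_{b\text{ new}}\bigl(c_{\cZ}(\hat X_b)-c_z(\hat X_b)\bigr)_+\ge KL,
\]
it adds $z$ to $\cZ$. For each $z\in\cZ$ it sends the $2L$ bits of $Y$ that follow pointer $zL$, or fewer if $Y$ ends. Node $A$ can now compute $c_{\cZ}(X_b)$, and reports it for every $b$. For each new block, node $B$ sets $R_b=c_{\cZ}(X_b)$, and resets the guess to $\bot$ if $R_b\ne c_{\cZ}(\hat X_b)$.
\end{enumerate}

After stage $E$, node $A$ sends the syndrome of $(X_0,\dots,X_{N-1})$ for a Reed--Solomon code over $\mathbb F_{2^L}$ with $2\lfloor\varepsilon N\rfloor$ parity checks. Node $B$ replaces each $\bot$ by the zero word and corrects up to $\varepsilon N$ wrong blocks.

The following property of the hashing module is proved in Appendix I.

\begin{lm}\label{lm:hash}
Node $B$ can find functions $\varphi_j$ in polynomial time, each described by $O(\log n)$ bits, with the following property. For every $j\ge1$, $C\in\cC_j$ and integer $0\le a\le|C|$, at most $\kappa2^a$ consistent contents of $C$ have deficit at most $a$.
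\end{lm}

The dictionary ensures that no part of $Y$ explains many guesses better than their caps do.

\begin{lm}\label{lm:state}
The following hold at the end of each stage $j$.
(a) $c(X_b)\le R_b\le L$ for all $b$.
(b) If $C\in\cC_j$ and $D_j(X_C)=0$, then all guesses in $C$ are correct. A correct guess and its cap never change again.
(c) $\cZ$ has at most $n/(KL)$ zones.
(d) For every zone $z$,
\begin{equation}\label{eq:adm}
\sum_{b:\,\hat X_b\ne\bot}\bigl(R_b-c_z(\hat X_b)\bigr)_+\le EKL .
\end{equation}
\end{lm}
\begin{proof}
Part (a) holds because $c\le c_{\cZ}\le L$. For (b), the true content is always consistent. Whenever $X_b$ is a candidate it is selected, and a correct guess is never reset. For (c), each added zone lowers $\sum_{b\text{ new}}c_{\cZ}(\hat X_b)$ by at least $KL$, and this sum starts at no more than $n$. For (d), group the terms by the stage in which the block was last new. In that stage $R_b=c_{\cZ}(\hat X_b)$, so by the stopping rule each group contributes less than $KL$.
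\end{proof}

We now state what the grouping module achieves. Let $\cM$ be the set of blocks with $\hat X_b\ne X_b$ at the start of stage $j$, and let $R$ denote the caps at that time. Given a scale $s_j$, define the \emph{capped cost} of an $s_j$-interval $I$ and its average by
\[
e(I)=\min\{R(I),\tau(I)\},\qquad \bar e=\frac1{\nb}\sum_Ie(I).
\]
We extend $e$ to unions of $s_j$-intervals by summation. Node $B$ knows neither $\cM$ nor $e$.

\begin{thm}\label{thm:group}
There are a constant $N_0$ and a deterministic polynomial-time grouping module with the following properties, provided that $N_0$ divides $N$ and that \eqref{eq:adm} holds at the start of every stage. In stage $j$ the module outputs a power of two $s_j\ge s_{j-1}$, where $s_0=1$, and a partition $\cC_j$.
\begin{enumerate}
\item The cells have equal size, at most $N_0$ blocks. Each is a union of $s_j$-intervals and a union of cells of $\cC_{j-1}$.
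\item Whatever $X$ is, all cells $C$, apart from exceptional ones covering at most $6\eta\nb$ bits, satisfy
\begin{equation}\label{eq:fair}
e(C)\ge(\bar e-8\eta)|C|-|C\cap\cM| .
\end{equation}
\end{enumerate}
\end{thm}

Section \ref{sec:group} is devoted to this theorem. We first use it to show that the protocol is correct.

\begin{lm}\label{lm:progress}
After stage $E$, fewer than $\varepsilon N$ guesses are incorrect.
\end{lm}
\begin{proof}
Call a cell $C\in\cC_i$, $i\ge1$, \emph{solved} if $D_i(X_C)=0$. Let $\cU_j$ be the set of blocks that lie in no solved cell of $\cC_1,\dots,\cC_j$. These sets decrease with $j$. By Lemma \ref{lm:state}(b), a block outside $\cU_j$ has a correct guess and a fixed cap from the end of stage $j$ on. It therefore suffices to derive a contradiction from the assumption
\begin{equation}\label{eq:assume}
|\cU_j|\ge\varepsilon\nb\qquad\text{for all }j<E .
\end{equation}

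Let $R^j_b$ be the cap at the end of stage $j$. Put $\tilde R^j_b=R^j_b$ for $b\notin\cU_j$ and $\tilde R^j_b=c(X_b)$ for $b\in\cU_j$. By Lemma \ref{lm:state}, $\tilde R^j_b$ is at most $R^j_b$ and is nondecreasing in $j$. For a union $\cA$ of $s_j$-intervals, let
\[
f_j(\cA)=\sum_{I\subseteq\cA}\min\{\tilde R^j(I),\tau(I)\},
\]
where $I$ ranges over $s_j$-intervals. Merging intervals can only increase such a sum. Hence, with $\bar e$ taken in stage $j$,
\begin{equation}\label{eq:mono}
f_j(\cA)\ge f_{j-1}(\cA),\qquad \bar e\,\nb\ge f_{j-1}([N]).
\end{equation}
Let $\mathcal B_i$ be the union of the exceptional cells of stage $i$, and let $V_j(\cA)=t\sum_{i\le j}|\cA\cap\mathcal B_i|$. Since $Et\le2$, we have $V_j([N])\le12\eta\nb$.

We claim that, for $0\le j\le E$ and every $C\in\cC_j$,
\begin{equation}\label{eq:inv}
jt|C|+D_j(X_C)\le f_j(C)+\varepsilon|C\setminus\cU_j|+V_j(C).
\end{equation}
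In words, the bits spent on a cell plus its deficit do not exceed its cost, up to small allowances.

For $j=0$ both sides equal $c(X_b)$. Let $j\ge1$ and put $D=\sum_{C'}D_{j-1}(X_{C'})$. Summing \eqref{eq:inv} over the children of $C$ and using \eqref{eq:mono} gives
\begin{equation}\label{eq:sum}
(j-1)t|C|+D\le f_j(C)+\varepsilon|C\setminus\cU_{j-1}|+V_{j-1}(C).
\end{equation}
If $D\ge t|C|$, the left sides of \eqref{eq:inv} and \eqref{eq:sum} are equal, and the claim follows. Otherwise $C$ is solved, and we must show that
\begin{equation}\label{eq:goal}
jt|C|\le f_j(C)+\varepsilon|C|+V_j(C).
\end{equation}
There are three cases.

\emph{Case 1: $C$ is exceptional.} Then $V_j(C)=V_{j-1}(C)+t|C|$, and \eqref{eq:goal} follows from \eqref{eq:sum}.

\emph{Case 2: $|C\cap\cU_{j-1}|\ge t|C|/\varepsilon$.} Then $\varepsilon|C\setminus\cU_{j-1}|\le\varepsilon|C|-t|C|$, and \eqref{eq:goal} again follows from \eqref{eq:sum}.

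\emph{Case 3: neither of the above.} Outside $\cU_{j-1}$ we have $\tilde R^j_b=R^{j-1}_b$, and all caps lie in $[0,L]$. So $f_j(C)\ge e(C)-|C\cap\cU_{j-1}|$. Also $\cM\subseteq\cU_{j-1}$. By \eqref{eq:fair},
\[
f_j(C)\ge(\bar e-8\eta-2t/\varepsilon)|C| .
\]
Summing \eqref{eq:inv} over all of $\cC_{j-1}$, and using \eqref{eq:assume} and \eqref{eq:mono}, gives
\[
\bar e\ge(j-1)t-\varepsilon+\varepsilon^2-12\eta .
\]
Since $\varepsilon^2-20\eta-2t/\varepsilon=\varepsilon^2/4\ge t$, the last two displays imply \eqref{eq:goal}.

This proves the claim. Summing it over $\cC_E$ and using Lemma \ref{lm:count}(b), we get
\[
(H(\beta)+3\varepsilon)\nb\le Et\nb\le(H(\beta)+\varepsilon)n+(\varepsilon+12\eta)\nb .
\]
This is false for large $n$, because $12\eta<\varepsilon/2$ and $\nb=n-O(\log n)$.
\end{proof}

The Reed--Solomon step therefore always returns $X$. It remains to count the bits.

\begin{lm}\label{lm:bits}
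The protocol uses $O(\varepsilon^{-3})$ messages and at most $(H(\beta)+8\varepsilon)n$ bits. Node $B$ sends at most $2\varepsilon n$ bits.
\end{lm}
\begin{proof}
A stage has six messages. Over all stages, the hash values take at most
\[
E(t+2\gamma)n+o(n)\le(H(\beta)+4\varepsilon+t)n+o(n)
\]
bits, and the syndrome takes at most $2\varepsilon n$. A partition is described by one cell number per block, so all partitions take at most $EN\lceil\log n\rceil\le\varepsilon n/4+o(n)$ bits. Allowing $4L$ bits per zone, the dictionaries take at most $4En/K\le\varepsilon n$ bits. The positions, the answers and the reported caps take $O(\log L)$ bits per block and stage, which is $o(n)$ in all. The hash descriptions and the tail of $X$ take $O(\log n)$ bits. Adding these amounts gives both bounds.
\end{proof}

\section{Proof of Theorem \ref{thm:group}}\label{sec:group}

Fix a stage, with guesses and caps satisfying \eqref{eq:adm}. We use the constants
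\[
J=\lceil2EK/\eta^2\rceil,\qquad G=\lceil6/\eta^3\rceil,\qquad \mu=1+J\mu_1^2,
\]
where $\mu_1$ is the least power of two that is at least $1/\eta$.

\emph{Overview:} A correctly guessed interval can cost less than its cap only if the true alignment passes through a place where $Y$ explains the guess well. By \eqref{eq:adm} there are few such places. We find two scales $s\ll S$ such that, over most $S$-intervals, these places lie along a few long paths that are far apart. The true alignment can come near only one of them.

It follows that the costs of the correct intervals inside an $S$-interval are essentially bounded below by one of $\mu$ known functions. These functions have a large enough total, because two alignments that are close at both ends of a stretch have nearly the same cost on it. The adversary still chooses among the $\mu$ functions, but only once per $S$-interval. An expander then lets us form cells that are balanced for all these choices at once. Finally, we nest the scales of successive stages, so that cells keep a bounded size and no earlier hash value is lost.

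\subsection{Paths and Packings}

A \emph{path} on an interval $I$ is a sequence $Q=(q_b)$ of pointers, one at each block boundary of $I$, with $0\le q_{b+1}-q_b\le L$. Its \emph{gain} on block $b$ is
\[
\Gamma(b,Q)=\begin{cases}R_b-\tau(q_b,q_{b+1}),&\text{if }\hat X_b\ne\bot\text{ and }q_b\cdot\hat X_b=q_{b+1},\\ -\tau(q_b,q_{b+1}),&\text{otherwise.}\end{cases}
\]
Let $\Gamma(I,Q)$ be the total gain on $I$, and let $\tau_Q(I)$ be the total cost of the steps. For every path $Q$, and for the true path $P=(p_b)$,
\begin{equation}\label{eq:gain}
\Gamma(I,Q)\le R(I)-\tau_Q(I),\qquad \Gamma(I,P)\ge R(I)-\tau(I)-|I\cap\cM| .
\end{equation}

A \emph{packing} of an $s$-interval $I$ is a set of paths on $I$, each of positive gain, whose first pointers are pairwise at least $3sL$ apart. Let $\Phi(I)$ be the largest total gain of a packing. Let $\Phi(s)$ be the sum of $\Phi(I)$ over all $s$-intervals.

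\begin{lm}\label{lm:pot}
For every $s$, we have $0\le\Phi(s)\le2EK\nb$.
\end{lm}
\begin{proof}
A path on an $s$-interval advances by at most $sL$. Hence, at each block, the paths of a packing lie in different zones. A path in zone $z$ gains at most $(R_b-c_z(\hat X_b))_+$ on block $b$, and gains nothing if $\hat X_b=\bot$. There are at most $2\nb/L$ zones, so summing \eqref{eq:adm} over them gives the bound.
\end{proof}

\subsection{A Short Menu of Cost Profiles}

Let $s<S$ be powers of two dividing $N$. We call the $S$-intervals \emph{windows}. In this subsection, $I$ always denotes an $s$-interval, and $e$ is the capped cost at scale $s$. A \emph{profile} of a window assigns a number $u(I)\in[0,|I|]$ to each $I$ in it. Once a profile is chosen in every window, we extend $u$ by summation and put $\bar u=u([N])/\nb$.

\begin{lm}\label{lm:menu}
Suppose that $S/s\ge\max\{6,\,6\lambda/\eta,\,\mu_1\}$ and $\Phi(s)-\Phi(S)\le\eta^2\nb$. Node $B$ can compute a menu of $\mu$ profiles for each window, with the following property. For every $X$, there are a choice of one profile from each menu and numbers $\xi(I)\ge0$ such that
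\begin{align}
u(I)&\le e(I)+|I\cap\cM|+\xi(I)\quad\text{for all }I,\label{eq:m1}\\
\textstyle\sum_I\xi(I)&\le3\eta^2\nb,\label{eq:m2}\\
\bar u&\ge\bar e-4\eta.\label{eq:m3}
\end{align}
\end{lm}
\begin{proof}
Fix an optimal packing $\cF_W$ of each window $W$, and cut $W$ into $\mu_1$ equal pieces. The menu of $W$ contains the profile $u=R$. It also contains, for each of the $J$ paths $Q\in\cF_W$ of largest gain and each union $\mathcal J$ of consecutive pieces, the profile
\begin{equation}\label{eq:profile}
u(I)=\begin{cases}R(I)-\Gamma(I,Q)_+,&I\subseteq\mathcal J,\\ R(I),&\text{otherwise.}\end{cases}
\end{equation}
We repeat profiles if necessary to have exactly $\mu$.

Now fix $X$ and $W$. Say that $P$ is \emph{near} $Q\in\cF_W$ on $I$ if their pointers at the start of $I$ differ by less than $3sL$. In that case their pointers at the start of $W$ differ by less than $3sL+SL\le\frac32SL$. So there is at most one path $Q\in\cF_W$ that $P$ is near anywhere in $W$. If there is none, all terms involving $Q$ below are zero. Let $\theta(I)=\Gamma(I,Q)_+$ if $P$ is near $Q$ on $I$, and $\theta(I)=0$ otherwise. Put
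\[
\xi_0(I)=\bigl(\Gamma(I,P)-\theta(I)\bigr)_+,\qquad \Delta_W=\sum_{I\subseteq W}\Phi(I)-\Phi(W).
\]
We claim that
\begin{equation}\label{eq:exch}
\Delta_W\ge\sum_{I\subseteq W}\bigl(\xi_0(I)+\Gamma(I,Q)_-\bigr).
\end{equation}
To see this, restrict the paths of $\cF_W$ to each $I$ and keep those of positive gain. Their first pointers are at least $2SL\ge3sL$ apart, so they form a packing of $I$. The total gain of these packings is at least $\Phi(W)+\sum_I\Gamma(I,Q)_-$. Wherever $\xi_0(I)>0$, add the restriction of $P$, first removing that of $Q$ if it is present and $P$ is near $Q$ on $I$. The result is still a packing, and its gain has increased by $\xi_0(I)$. This proves \eqref{eq:exch}.

If $Q$ is among the $J$ paths of largest gain, choose the profile \eqref{eq:profile}, with the smallest $\mathcal J$ that contains all intervals on which $P$ is near $Q$, and put $\xi=\xi_0$. Otherwise, or if there is no $Q$, choose $u=R$ and put $\xi=\xi_0+\theta$. In both cases
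\[
R(I)-u(I)+\xi(I)\ge\theta(I)+\xi_0(I)\ge\Gamma(I,P).
\]
Together with \eqref{eq:gain} and $u\le R$, this gives \eqref{eq:m1}.

In the second case,
\[
\sum_{I\subseteq W}\theta(I)\le\Gamma(W,Q)+\sum_{I\subseteq W}\Gamma(I,Q)_-\qquad\text{and}\qquad\Gamma(W,Q)\le\Phi(W)/J .
\]
So in both cases \eqref{eq:exch} gives $\sum_{I\subseteq W}\xi(I)\le\Delta_W+\Phi(W)/J$. Since $\sum_W\Delta_W\le\eta^2\nb$, Lemma \ref{lm:pot} yields $\sum_I\xi(I)\le2\eta^2\nb$. This proves \eqref{eq:m2}, with room that we use in Appendix III.

For \eqref{eq:m3}, note that $u(I)\ge e(I)$ wherever $u(I)=R(I)$. So we need only consider $\mathcal J$ in the first case. Let $\mathcal J'$ run from the start of the first interval on which $P$ is near $Q$ to the start of the last one. At both ends of $\mathcal J'$, the two paths differ by less than $3sL$. Since cost is determined by the endpoints, $\tau_Q(\mathcal J')\ge\tau(\mathcal J')-6\lambda sL$. By \eqref{eq:gain} and \eqref{eq:exch},
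\[
u(\mathcal J')=R(\mathcal J')-\Gamma(\mathcal J',Q)-\sum_{I\subseteq\mathcal J'}\Gamma(I,Q)_-
\ \ge\ \tau_Q(\mathcal J')-\Delta_W\ \ge\ e(\mathcal J')-6\lambda sL-\Delta_W .
\]
The rest of $\mathcal J$ lies in two pieces, and there $u(I)\ge0\ge e(I)-|I|$. Therefore
\[
e(W)-u(W)\le6\lambda sL+2SL/\mu_1+\Delta_W\le3\eta|W|+\Delta_W .
\]
Summing over $W$ gives \eqref{eq:m3}.
\end{proof}

\subsection{Balancing the Cells}

For a set $\cA$ of blocks, let $\cA\oplus h$ be the set obtained by taking the bitwise exclusive-or of each index with $h$. Let $s\le\rho$ be powers of two dividing $N$. A partition has \emph{type} $(q,s,\rho)$ if
\begin{itemize}
\item each cell is a union of $q$ $s$-intervals that lie in $q$ different $\rho$-intervals, and
\item $C\oplus h$ is a cell whenever $C$ is a cell and $0\le h<\rho$.
\end{itemize}
The second condition is what allows a later stage to enlarge $s$ without making the cells unbounded.

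We use the following theorem of Gabber and Galil \cite{GG}; see \cite[Theorem 8.2]{HLW}. For every $d$ there is an explicit $8$-regular undirected multigraph on $d^2$ vertices whose adjacency eigenvalues, apart from the top one, have absolute value at most $5\sqrt2$.

\begin{lm}\label{lm:mix}
For every $q$ and every power of two $T$, there is a constant $M(q,T)$ with the following property. Suppose we are given a partition of type $(q,s',\rho')$ with $\rho'$ bounded by a constant, and powers of two
\[
s'\le s\le\rho=Ts\le S=M\rho\le\rho',\qquad M\ge M(q,T),
\]
such that $G$ divides $N/(q\rho)$. Suppose that every $S$-interval has a menu of $\mu$ profiles. Then we can compute in polynomial time a partition of type $(qG,s,\rho)$ whose cells are unions of the given cells. For every choice of profiles, its cells with $u(C)<(\bar u-3\eta)|C|$ cover at most $3\eta\nb$ bits.
\end{lm}
\begin{proof}
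Let $r$ be a power of two with $s'\le r\le\rho'$. The sets $\bigcup_{h<r}(C\oplus h)$, for the given cells $C$, form a partition, and each is a union of $q$ $r$-intervals. We call these sets \emph{slices}, \emph{items} and \emph{crates} for $r=s$, $\rho$ and $S$, respectively. A crate consists of $M$ items. Fix one slice $F$ in each item. The slices of that item are then $F\oplus is$ for $0\le i<T$.

We will divide the items into groups of $G$ and give each item a \emph{shift} $\sigma\in\{0,\dots,T-1\}$. A group with fixed slices $F_1,\dots,F_G$ and shifts $\sigma_1,\dots,\sigma_G$ yields the $T$ new cells
\begin{equation}\label{eq:cells}
\bigcup_{p=1}^G\bigl(F_p\oplus(\sigma_p\oplus i)s\bigr),\qquad0\le i<T .
\end{equation}
Any such division gives a partition of type $(qG,s,\rho)$ into unions of the given cells. We must choose one that is balanced.

A crate consists of $q$ windows, so there are $\mu^q$ ways to choose its profiles. The \emph{table} of an item records $u(F\oplus is)/|F|$, rounded down to a multiple of $\eta$, for each of these choices and each $i$. There are at most $\Theta=(1+1/\eta)^{\mu^qT}$ possible tables.

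Let $d^2$ be the largest square not exceeding the number of crates, and place the expander on $d^2$ of the crates. The other crates form an $o(1)$ fraction. Consider the following experiment. Take a random walk $x_1,\dots,x_G$ from a uniform starting crate. For each $p$, independently pick a uniform item of $x_p$ and a uniform shift $\sigma_p$. The \emph{outcome} consists of the walk, the $G$ tables and the $G$ shifts.

Fix a choice of profiles and an index $i$. Let $Z$ be the average over $p$ of the entry of the $p$th table for that choice and for the index $\sigma_p\oplus i$. For any group with this outcome, the $i$th cell $C$ in \eqref{eq:cells} has $u(C)\ge Z|C|$. The mean of $Z$ is at least $\bar u-\eta-o(1)\ge\bar u-2\eta$.

Given the walk, the $G$ entries are independent, and their means are $\psi(x_p)$ for a function $\psi$ from crates to $[0,1]$. So the conditional variance of $Z$ is at most $1/(4G)$. With $\omega=5\sqrt2/8$, the eigenvalue bound shows that $\psi(x_p)$ and $\psi(x_{p'})$ have covariance at most $\omega^{|p-p'|}/4$. Hence
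\[
\operatorname{Var}Z\le\frac1{4G}+\frac1{4G}\cdot\frac{1+\omega}{1-\omega}\le\frac6G .
\]
By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\Pr\{Z<\bar u-3\eta\}\le\frac6{G\eta^2}\le\eta .
\end{equation}

We now imitate the experiment deterministically. For each outcome $o$, form $\lfloor\Pr\{o\}\,d^2M/G\rfloor$ groups whose items have the crates, tables and shifts that $o$ prescribes. Each $x_p$ is uniform, so without the rounding these groups would ask for exactly as many items of each table as each crate contains. There are therefore enough items. Group the remaining items arbitrarily.

There are at most $d^28^G(\Theta T)^G$ outcomes. If we take $M(q,T)=G8^G(\Theta T)^G/\eta$, the arbitrary groups form at most an $\eta+o(1)$ fraction of all groups. By \eqref{eq:cheb}, for every choice of profiles and every $i$, at most $\eta d^2M/G$ of the other groups have an $i$th cell with $u(C)<(\bar u-3\eta)|C|$. All new cells have the same size, and the lemma follows.
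\end{proof}

\subsection{Nesting the Scales}

We define powers of two $T_j$ and $\Lambda_j$ by backward recursion, starting from $T_E=1$. Given $T_j$, let $\Lambda_j$ be a power of two with
\[
\Lambda_j\ge\max\{6,\ 6\lambda/\eta,\ \mu_1,\ T_jM(G^{j-1},T_j)\},
\]
and put $T_{j-1}=\Lambda_j^J$. Let $N_0=G^ET_0$. All these numbers depend only on $\beta$ and $\varepsilon$.

We maintain that $\cC_j$ has type $(G^j,s_j,\rho_j)$, where $\rho_j=T_js_j\le T_0$. This holds for $\cC_0$ with $s_0=1$. In stage $j$, consider the scales $s_{j-1}\Lambda_j^i$ for $0\le i\le J$. The largest of them is $\rho_{j-1}$. By Lemma \ref{lm:pot}, some two consecutive scales $s<S$ in this list satisfy
\[
\Phi(s)-\Phi(S)\le2EK\nb/J\le\eta^2\nb .
\]
Node $B$ finds such a pair, sets $s_j=s$, and computes the menus of Lemma \ref{lm:menu}. It obtains $\cC_j$ by applying Lemma \ref{lm:mix} to $\cC_{j-1}$ with $T=T_j$ and $M=\Lambda_j/T_j$. The divisibility condition holds because $N_0$ divides $N$. The new partition has the required type, and its cells have $G^js_j\le N_0$ blocks. This proves the first assertion of Theorem \ref{thm:group}.

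For the second assertion, fix $X$ and take the profiles and the numbers $\xi(I)$ given by Lemma \ref{lm:menu}. Call a cell exceptional if $u(C)<(\bar u-3\eta)|C|$ or $\xi(C)>\eta|C|$. By Lemma \ref{lm:mix} and \eqref{eq:m2}, the cells of each kind cover at most $3\eta\nb$ bits. For every other cell, \eqref{eq:m1} and \eqref{eq:m3} give
\[
e(C)\ge u(C)-\xi(C)-|C\cap\cM|\ge(\bar e-8\eta)|C|-|C\cap\cM| .
\]
This completes the proof of Theorem \ref{thm:group}.\hfill$\square$

\section{Implementation}\label{sec:impl}

We check that every step takes polynomial time. All costs are rational with a constant denominator, so the arithmetic is exact.

In the grouping module, the best path on an interval from a given first pointer is a longest path in a layered acyclic graph of polynomial size. Once these gains are known, a left-to-right dynamic program over the first pointers gives an optimal packing. This yields the values $\Phi(s)$ and the menus. The experiment in Lemma \ref{lm:mix} has $O(N)$ outcomes, which can be listed.

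A cell has at most $N_0L=O(\log n)$ bits. The hashing module can therefore enumerate all its contents, evaluate \eqref{eq:def}, and test consistency. It also searches over polynomially many hash functions, as described in Appendix I. The dictionary module performs at most $n$ greedy steps, and Reed--Solomon decoding takes polynomial time. Together with Lemmas \ref{lm:progress} and \ref{lm:bits}, this completes the proof of Theorem \ref{thm:main} for deletions.

The exponent of the running time is $O(N_0\kappa/\gamma)$. Our bound on $N_0$ is a tower of exponentials whose height is polynomial in $1/\varepsilon$, and we have not tried to reduce it.

\section{Conclusions}\label{sec:concl}

We have shown that, at every fixed deletion rate below $1/2$, the counting bound for synchronization is achieved by a deterministic polynomial-time protocol with zero error, for all files and all deletion patterns. The protocol sends hash bits at the same rate for all cells. Interaction is used to rebuild the cells so that these bits are not wasted.

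Three questions remain open here. The first is whether the exponent of the running time can be made independent of $\varepsilon$. The second is whether $(1+o(1))\log\binom nk$ bits suffice when the number of deletions is $k=o(n)$. Our overhead of $\varepsilon n$ bits is too large in that range.

The third concerns substitutions, and mixtures of insertions and deletions. Our proof does not cover them, because their number is not determined by the ends of an alignment. An analogue of Theorem \ref{thm:main} for substitutions would have a strong consequence. Two different files within Hamming distance $\beta n$ cannot give the same transcript on the inputs $(X,X)$ and $(X',X')$, since the input $(X',X)$ would then give it too. The transcript would thus be a polynomial-time computable partition of $\{0,1\}^n$ into $2^{(H(\beta)+\varepsilon)n}$ codes of distance greater than $\beta n$. The average size of these codes would approach the Gilbert--Varshamov bound.

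\section*{Appendix I}

We prove Lemma \ref{lm:hash} by induction on $j$. Let $\ell=O(\log n)$ be the common number of bits in the cells of $\cC_j$. For a cell $C$ and an integer $0\le a\le\ell$, let $\mathcal V(C,a)$ be the set of contents $w$ with $D_j(w)\le a$ whose restrictions to the children are consistent. Node $B$ can compute this set before choosing $\varphi_j$.

Let $r\le\ell/L$ be the number of children. For $w\in\mathcal V(C,a)$, round the deficits of its restrictions up to integers $a_1,\dots,a_r$. The $i$th of these is at most the size of the $i$th child, and their sum is at most $a+t\ell+r$. The $i$th child has at most $(2n+2)2^{a_i}$ consistent contents of deficit at most $a_i$. This follows from Lemma \ref{lm:count}(c) if $j=1$, and from the induction hypothesis otherwise. Therefore
\[
|\mathcal V(C,a)|\le(\ell+1)^r(2n+2)^r\,2^{a+t\ell+r}\le n^{2r}2^{a+t\ell}\le2^{a+(t+\gamma)\ell}.
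\]

Take a uniformly random polynomial of degree less than $\kappa$ over $\mathbb F_{2^\ell}$, and let $\varphi_j(w)$ be the first $\lceil(t+2\gamma)\ell\rceil$ bits of its value at $w$. The values at any $\kappa$ distinct points are independent and uniform. Fix $C$, $a$ and a hash value. The expected number of $\kappa$-subsets of $\mathcal V(C,a)$ whose members all take this value is at most $2^{\kappa(a-\gamma\ell)}$. If $\kappa2^a$ members take it, there are at least $\binom{\kappa2^a}{\kappa}\ge2^{\kappa a}$ such subsets. That event therefore has probability at most $2^{-\kappa\gamma\ell}\le2^{-4\ell}$.

There are at most $N(\ell+1)2^\ell<2^{4\ell}$ choices of $C$, $a$ and the value. So some polynomial avoids all these events. Node $B$ finds it by testing the $2^{\kappa\ell}=n^{O(1)}$ polynomials, and describes it with $\kappa\ell$ bits.\hfill$\square$

\section*{Appendix II}

We prove Theorem \ref{thm:lower}. For a fixed $Y$, different files $X$ must give different transcripts. Let $k=\lfloor\beta n\rfloor$. For deletions, Lemma \ref{lm:count}(a) gives $\sum_{i\le k}\binom ni=2^{H(\beta)n-O(\log n)}$ such files. For insertions, the alternating string of length $n+k$ has the same number of subsequences of length $n$. Indeed, each symbol of a subsequence is matched after skipping zero bits or one bit, and any set of at most $k$ skips can occur. This proves the first statement.

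For the second, choose $\beta'\in(\beta,1/2)$ with $\beta'-\beta<\beta'^2(1-\beta')$. Put $r=\lfloor\beta'n\rfloor$, $m=n-r$ and $w=\lfloor\beta'm\rfloor$. A file with $m$ zeros and $r$ ones is described by the numbers of ones in the $m+1$ gaps that the zeros determine. The number of such files with exactly $w$ nonempty gaps is
\[
\binom{m+1}{w}\binom{r-1}{w-1}=2^{(H(\beta')-o(1))n}.
\]
By the Cauchy--Schwarz inequality, among any $\ell\ge2$ of these files there are two that share at least $w^2/(m+1)-w/\ell$ nonempty gaps. For a large enough constant $\ell$, this number exceeds $(\beta'-\beta)n$. The $m$ zeros, together with a one in each shared gap, then form a common subsequence of length at least $(1-\beta)n$. A one-way protocol must give these two files different messages. So each message is used by fewer than $\ell$ of the files, and the bound follows.\hfill$\square$

\section*{Appendix III}

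We prove Theorem \ref{thm:main} for insertions. Now $X$ is a subsequence of $Y$ and $|Y|\le(1+\beta)n$. The following changes are needed.

\emph{Costs.} Let $g\cdot v$ be the least $g'$ such that $v$ is a subsequence of $Y(g+1,g')$. Pointers $g$ with no such $g'$ are ignored. Put
\[
\tau(g,g')=\alpha L+\lambda(g'-g-L).
\]
Total cost is again determined by the endpoints. The true pointers exist and satisfy $p_N\le\nb+\beta n$, which gives Lemma \ref{lm:count}(b). Since $\alpha+\lambda>1$, a step of cost at most $L$ advances by less than $2L$. A word $v$ with $g\cdot v\le g+L+r$ is determined by the set of its symbols before which the greedy matching skips a bit of $Y$. This set has at most $r$ elements, so there are at most $\sum_{i\le r}\binom Li$ such words, and Lemma \ref{lm:count}(c) follows as before.

The dictionary module sends $3L$ bits of $Y$ per zone instead of $2L$. This is within the allowance in Lemma \ref{lm:bits}. The rest of Section \ref{sec:main} and Appendix I are unchanged.

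\emph{Packings.} Paths now have steps of length at least $L$. A path of positive gain on an $s$-interval costs less than $sL$, so it advances by less than $2sL$. Put $\Omega=\lceil1/\eta^2\rceil+2$, and replace $3sL$ by $3\Omega sL$ in the definitions of a packing and of being near. There are still at most $2\nb/L$ zones, so Lemma \ref{lm:pot} holds with the same proof.

\emph{Menus.} Replace $6\lambda/\eta$ by $6\Omega\lambda/\eta$ in Lemma \ref{lm:menu} and in the choice of $\Lambda_j$. Restricting an optimal packing of $W$ to an $s$-interval leaves first pointers at least $(3\Omega-2)SL\ge3\Omega sL$ apart. So the restrictions again form packings, and $\Delta_W\ge0$ for every window.

The windows on which $P$ advances by more than $\Omega SL$ cover at most $\beta n/(\Omega-1)\le\eta^2\nb$ bits. On these windows choose $u=R$ and $\xi(I)=|I|$. Then \eqref{eq:m1} holds there, $u\ge e$, and at most $\eta^2\nb$ is added to the sum in \eqref{eq:m2}, as that bound allows.

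On every other window, a path that $P$ is near starts at distance less than $3\Omega sL+\Omega SL\le\frac32\Omega SL$ from $P$. It is therefore unique. The proof of Lemma \ref{lm:menu} then applies with $6\Omega\lambda sL$ in place of $6\lambda sL$. The rest of Sections \ref{sec:group} and \ref{sec:impl} is unchanged.\hfill$\square$

\end{document}
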